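# On the S-fundamental group scheme of subvarieties of small codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Langer's Lefschetz theorems for the S-fundamental group scheme from smooth divisors to freely moving, possibly singular, local complete intersections of higher codimension. For a sufficiently positive normal bundle we get a faithfully flat homomorphism when the dimension is at least the codimension. When the dimension is larger and the subvariety meets every divisor, we get an isomorphism. Both dimension ranges are optimal.

## Introduction

A. Grothendieck showed that a smooth projective variety of dimension at least three has the same étale fundamental group as its ample divisors. In characteristic $p$ this fails for fundamental group schemes, which detect counterexamples to Kodaira vanishing. I. Biswas and Y. Holla [BH] recovered the statement for Nori's group scheme and divisors of large degree. A. Langer [La] proved an effective version for the larger group scheme $\pi_1^S$, Tannaka dual to the category of numerically flat bundles.

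To state it, let $X$ be smooth and projective of dimension $d$, let $H$ be ample and let $T_X(\alpha H)$ be globally generated, with $\alpha\ge0$. Let $D$ be a smooth ample divisor. By [La, Theorems 10.2 and 10.4], $\pi_1^S(D,x)\to\pi_1^S(X,x)$ is faithfully flat if $d\ge2$ and $DH^{d-1}>\mu_{\max}(\Omega_X)$. It is an isomorphism if $d\ge3$, $D-\alpha H$ is ample and
$$DH^{d-1}>\max\bigl(p\alpha H^d,\ (d+1)\alpha H^d-K_XH^{d-1}\bigr).$$
L. Li and N. Tian [LT] carried this isomorphism to perfect fields and to other Tannakian group schemes. S. Cotner and B. Zavyalov [CZ] treated commutative torsors on singular divisors.

Iterating such theorems reaches only complete intersections. Over $\mathbb C$ there are also Lefschetz theorems which need no equations, for subvarieties whose dimension exceeds their codimension. They are due to Barth and Larsen for projective spaces [BL], to Sommese for homogeneous spaces [So] and to Debarre for abelian varieties [De]. Fulton and Hansen [FH] proved the étale version for projective spaces in every characteristic. These results say nothing about infinitesimal group schemes.

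We prove such theorems for $\pi_1^S$ and an arbitrary $X$. Let $Y\subset X$ be a local complete intersection subvariety of codimension $c$ with ample normal bundle $N$. Assume that $Y$ is *free* (Definition 1.3). This holds for every ample divisor, and whenever $N$ is globally generated and $H^1(Y,N)=0$. Theorems 4.2 and 4.3 show that $\pi_1^S(Y,x)\to\pi_1^S(X,x)$ is

1. faithfully flat if $\dim Y\ge c$ and $F^*N\otimes T_X|_Y$ is ample;
2. an isomorphism if $\dim Y>c$, $Y$ meets every divisor, and both $N(-cp\alpha H)$ and $(F^*N)(K_X-(d+1)\alpha H)$ are ample.

If some Frobenius pull-back of $N$ is generically generated by its sections, $cp\alpha$ can be replaced by $\alpha$. For $c=1$ our theorems contain Langer's. In homogeneous spaces ampleness of $N$ is the only positivity needed (Theorem 5.1). In projective space we can also treat all normal subvarieties (Theorem 5.2). We have not been able to decide whether the assumption that $Y$ moves can be dropped.

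The general plan is Langer's: extend a high Frobenius pull-back using boundedness, then apply Cartier descent. In higher codimension two of his tools are missing. Serre vanishing is replaced by a Le Potier type theorem for $H^1$, and Grothendieck's effective Lefschetz condition by a Hartogs type argument.

Section 1 fixes the tools. Sections 2 and 3 provide these two replacements. Section 4 contains the main theorems, and Section 5 treats homogeneous spaces.

### Notation and conventions

The field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral, $F$ is the absolute Frobenius morphism, $\mathbb P(V)$ parametrizes rank one quotients, and $V(t)=V(tH)$.

We keep $X,d,H$ and the integer $\alpha\ge0$ as above. Except in Theorem 5.2, $Y\subset X$ is a local complete intersection subvariety of dimension $m$ and codimension $c\ge1$, with ideal $I$ and **ample** normal bundle $N$. We fix $x\in Y(k)$.

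The formal completion along $Y$ is $\hat X$. For $q=p^e$ the ideal $I^{[q]}=F^{e*}I$ defines a subscheme $Y^{[q]}$. If $E'$ is a bundle on $Y$, then $F_X^{e*}E'$ is a bundle on $Y^{[q]}$ extending $F_Y^{e*}E'$.

## 1. Preliminaries

### 1.1. Positivity

For a bundle $V$ on a smooth projective curve put $L_{\min}(V)=\lim p^{-e}\mu_{\min}(F^{e*}V)$. This is additive on tensor products. A bundle on a projective scheme is ample exactly when, for some $\varepsilon>0$, its pull-backs to curves satisfy $L_{\min}\ge\varepsilon\deg H$ (see [Ba]).

For a homogeneous polynomial representation $\rho$ of degree $w$, defined over $\mathbb F_p$, we have
$$L_{\min}(\rho(V))\ge wL_{\min}(V).\tag{1}$$
Indeed, $F^{e*}V$ has a full rank subsheaf $\bigoplus A$ with $\deg A\ge p^eL_{\min}(V)-\mathrm{const}$. Then $\bigoplus A^w$ is a full rank subsheaf of $F^{e*}\rho(V)$.

**Lemma 1.1.** *Let $P,S$ be projective schemes over a field, with $H$ ample on $P$. Let $C$ be a coherent sheaf on $P\times S$, none of whose associated subvarieties is generically finite over its image in $S$. There is $b$ such that*
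$$H^0(C\otimes(V^*\boxtimes\Lambda))=0$$
*for all line bundles $\Lambda$ on $S$ and all bundles $V$ on $P$ with $V(-b)$ ample. If $S$ is integral, we can also arrange that $H^0(C_s\otimes V^*)=0$ for these $V$ and all $s$ in a fixed dense open set.*

*Proof.* Embed $C$ in a sum of sheaves with one associated point each, and filter these by annihilators of powers of the corresponding prime. The quotients are torsion free on the associated subvarieties. So they embed there in sums of copies of some $\mathcal O(b)\boxtimes\Lambda_0$. These subvarieties are covered by curves contracted in $S$, which gives the first assertion. For the second, make the same construction on the geometric generic fibre and spread it out. ∎

We use the Fulton–Lazarsfeld positivity theorem [Fu, Theorem 12.1]: *in an ample bundle of rank $c$ on a projective scheme, an irreducible cone of dimension $\ge c$ meets the zero section in a class of positive degree.*

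**Lemma 1.2.** *Let $W\to T$ be a projective surjective morphism of varieties with general fibre of dimension $\ge c$. Let $Z\subset W$ be the preimage, under some morphism, of a regularly embedded subscheme of codimension $c$. If the pull-back of its normal bundle is ample on the fibres of $Z\to T$, then each connected component of $Z$ maps onto $T$.*

*Proof.* Suppose that a component $Z'$ does not. Join a point $z\in Z'$ to a general point of $W$ by a curve, with normalization $C$. Let $W'$ be an irreducible component of $W\times_TC$ containing the tautological section. It is flat over $C$ with fibres of dimension $\ge c$.

The part of the refined intersection product of a fibre supported over $Z'$ has constant degree [Fu, Section 10.2]. This degree is positive for the fibre through $z$ and zero for a general fibre, a contradiction. ∎

### 1.2. Bounded families

Numerically flat bundles of fixed rank on a projective variety form a bounded family [FuL]. Maps between numerically flat bundles have numerically flat kernels and cokernels [La, Proposition 5.5].

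Suppose that a sequence of objects is parametrized by points $s_n$ of a scheme of finite type. A minimal closed subset containing $s_n$ for infinitely many $n$ is irreducible. So, after passing to a subsequence, we get a family over an affine variety $T$ in which every non-empty open set contains almost all $s_n$. We call it a *limit family*. Data of finite type on its geometric generic fibre spread out to almost all $s_n$.

We also use the following consequence of cohomology and base change.

**(BC)** Let $Z$ be flat and projective over a noetherian domain, and let $G$ be a bundle with $H^i(Z_s,G)=0$ for $i<j$ and all closed points $s$. Then $R\Gamma(Z,G)$ is represented by finite projective modules in degrees $\ge j$. Hence $H^j(Z,G)$ is torsion free, and a class in it which vanishes on a dense set of fibres is zero.

### 1.3. Moving subvarieties

**Definition 1.3.** $Y$ is *movable* if there is a closed subvariety $\mathcal Y\subset X\times S$ dominating $X$ and a variety $S$, with general fibre over $S$ of dimension $m$ and with some fibre $\mathcal Y_0$ supported on $Y$.

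$Y$ is *free* if some $Y^{[q]}$ is a fibre $\mathcal Y_0$ of a flat family $\mathcal Y\subset X\times S$ over a smooth variety $S$, such that $\mathcal Y\to X$ is flat with geometrically normal fibres.

In the second case $\mathcal Y$ is normal and connected, so free subvarieties are movable. Both notions are preserved by extension of the algebraically closed ground field.

**Example 1.4.** $Y$ is free in the following cases.

1. $N$ is globally generated and $H^1(Y,N)=0$. The Hilbert scheme is then smooth at $[Y]$, and near this point the universal family is smooth over $X$.
2. $Y$ is the zero scheme of a section of a rank $c$ bundle $V$ with some $F^{e*}V$ globally generated. Take for $S$ an open subset of $H^0(F^{e*}V)$. This includes ample divisors and their complete intersections.
3. $Y$ is normal and a connected smooth algebraic group $\mathbf G$ acts transitively on $X$ with smooth stabilizers. Take the family $\mathbf G\times Y$ of translates.

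In all three cases some Frobenius pull-back of $N$ is generically generated by its sections.

## 2. Vanishing theorems of Le Potier type

In this section we show that sections extend from a sufficiently thick $Y^{[q]}$ to $\hat X$. We begin with a substitute for the degree one case of Le Potier's theorem [LP]. The use of affine bundles and Artin vanishing is modelled on [FL].

**Theorem 2.1.** *Let $P$ be a normal projective variety with an ample divisor $H$. There is $b$ such that $H^1(P,V^*)=0$ for every bundle $V$ of rank $<\dim P$ with $V(-b)$ ample.*

*Proof.* Write $m=\dim P$ and $c=\operatorname{rk}V$. Choose $b\ge0$ with $\Omega_P^{**}\subset\bigoplus\mathcal O(b)$. Then $H^0(F^{e*}V^*\otimes\Omega_P^{**})=0$ for all $e$. By the exact sequence $0\to\mathcal O\to F_*\mathcal O\to F_*\Omega_P^{**}$, every Frobenius pull-back is injective on $H^1(V^*)$. So it suffices to kill a given class $\xi$ by Frobenius.

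Let $0\to\mathcal O\to V'\to V\to0$ represent $\xi$. The complement $T$ of the divisor $D=\mathbb P(V)$ in $\mathbb P(V')$ is the corresponding $V^*$-torsor. Since $\mathcal O_D(D)$ is ample, $D$ is semiample [Ha, III.4.2], and the associated morphism contracts no curve meeting $D$. We obtain a proper morphism $\varphi:T\to T'$ to an affine variety of dimension $m+c$, with only finitely many fibres of positive dimension.

For a prime $\ell\ne p$ we have $H^{2m}(T,\mathbb Z/\ell)=H^{2m}(P,\mathbb Z/\ell)\ne0$. Since $2m>m+c$, Artin's theorem gives $H^{2m}(T',\varphi_*\mathbb Z/\ell)=0$. The higher direct images have finite support. Thus $R^{2m}\varphi_*\mathbb Z/\ell\ne0$, and $T$ contains a complete subvariety $\Sigma$ of dimension $\ge m$. As $T\to P$ is affine, $\Sigma\to P$ is finite and surjective.

Two $P$-morphisms from a finite integral cover of $P$ to $\Sigma$ differ by a section of the pull-back of $V^*$, so they coincide. Hence $\Sigma\to P$ is purely inseparable. Some power of $F_P$ therefore factors through $\Sigma$ and kills $\xi$. ∎

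The next result lets us pass to tensor products, whose rank is too large for Theorem 2.1.

**Proposition 2.2.** *Let $P$ be a normal projective variety. Let $V$ be an ample bundle of rank $c<\dim P$, generically generated by $n$ sections. If $G^*$ is an ample bundle, the induced map $H^1(V^*\otimes G)\to H^1(G)^{\oplus n}$ is injective.*

*Proof.* Put $M=\mathcal O_{\mathbb P(V^*)}(1)$. We first prove:

$(*)$ *If a variety $Z$ of dimension $\ge c$ is finite over $\mathbb P(V^*)$, then no $M^j$ with $j\ge0$ is represented on $Z$ by a non-zero effective divisor.*

Let $Q=V/M^{-1}$ and $\gamma=c_{c-1}(Q)H^{\dim Z-c}$. For a prime divisor $Z'\subset Z$, the number $\gamma\cdot Z'$ is a positive multiple of the degree of the intersection of the corresponding cone with the zero section [Fu, Examples 4.1.2 and 4.1.8]. So it is positive. On the other hand $\gamma\cdot M\cdot Z=-c_c(V)H^{\dim Z-c}\cdot Z\le0$. This proves $(*)$.

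Let $C$ be the cokernel of $V^*\hookrightarrow\mathcal O^n$. It suffices to show that every $\sigma\in H^0(C\otimes G)$ is zero.

Let $J$ be the ideal of zeros of the tautological section of $V\boxtimes\mathcal O(1)$ on $P\times\mathbb P^{n-1}$. Local lifts $\tilde\sigma$ of $\sigma$ to $\mathcal O^n\otimes G$ are sections of $G\boxtimes\mathcal O(1)$, well defined modulo $J$. On the normalized blow-up $B$ of $J$ write $J\mathcal O_B=\mathcal O(-D)$, with $D=\sum d_iD_i$. The variety $B$ is finite over $\mathbb P(V^*)\times\mathbb P^{n-1}$, and $\mathcal O(-D)=M\boxtimes\mathcal O(-1)$.

Suppose that $\tau=\min_i\operatorname{ord}_{D_i}(\tilde\sigma)/d_i<1$, and choose $l>0$ with $l\tau\in\mathbb Z$. The tensors $\tilde\sigma^{\otimes l}$ are local sections of $(G^{\otimes l}\boxtimes\mathcal O(l))(-l\tau D)$. Changing the lift alters them by a term of order at least $(l-1)\tau d_i+d_i>l\tau d_i$ along $D_i$. So they glue on $D_{\rm red}$ to a section which is non-zero on some $D_i$.

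Restrict this section to a component $Z$ of a general fibre of $D_i$ over its image in $\mathbb P^{n-1}$. Then $\dim Z\ge\dim P-1\ge c$, and we have a non-zero map $(G^*)^{\otimes l}\to M^{l\tau}$ on $Z$. We may take $H$ very ample. Since $S^j((G^*)^{\otimes l})(-1)$ is globally generated for large $j$, the bundle $M^{jl\tau}(-H)$ has a non-zero section on $Z$. The image of $Z$ in $P$ has positive dimension, so adding a hyperplane section contradicts $(*)$.

Thus the entries of $\tilde\sigma$ are integral over $J$. Let $R$ be the local ring of a prime divisor of $P$, with uniformizer $u$. Choose a basis $e_i$ of $R^n$ such that $V^*_R$ is spanned by $u^{a_1}e_1,\dots,u^{a_c}e_c$. Evaluate the integral dependence at the $R$-points of $\mathbb P^{n-1}$ given by the dual basis. We find that the $i$-th coordinate of $\tilde\sigma$ is divisible by $u^{a_i}$ for $i\le c$ and is zero for $i>c$. Hence $\tilde\sigma$ lies in $V^*\otimes G$ in codimension one, and by normality everywhere. ∎

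Let $T^l$ be the degree $l$ part of the quotient of $S^\bullet N^*$ by the $p$-th powers of elements of $N^*$. It vanishes for $l>c(p-1)$, and symmetrization makes it a subbundle of $(N^*)^{\otimes l}$ (see [Su]). The ideals $I^l+I^{[p]}$ have successive quotients $T^l$. Pulling back by $F^e$ and refining inductively, we get a chain of ideals from $I^{[p^e]}$ to $I^{[p^{e+1}]}$ with quotients
$$\mathcal G=T^{l_0}\otimes F^*T^{l_1}\otimes\dots\otimes F^{e*}T^{l_e},\qquad l_e\ge1.$$
We call these bundles on $Y$ the *layers of level $e$*. The degree $w=\sum l_ip^i$ of a layer satisfies $p^e\le w<cp^{e+1}$.

Consider the following condition.

**(P)** *Either $N(-cp\alpha)$ is ample, or $N(-\alpha)$ is ample and some Frobenius pull-back of $N$ is generically generated by its sections.*

**Theorem 2.3.** *Assume $m>c$ and* (P). *For every bounded family $\mathcal B$ of bundles on $Y$ there is $e_0$ such that*
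$$H^0(Y,\mathcal G\otimes G(t))=H^1(Y,\mathcal G\otimes G(t))=0$$
*for all $G\in\mathcal B$, all layers $\mathcal G$ of level $e\ge e_0$ and all $t\le\alpha p^e$.*

*Proof.* Put $a=\alpha$ in the first case of (P) and $a=0$ in the second. The bundle $N(\alpha)$ is generically a quotient of $T_X(\alpha)|_Y$. So in both cases $N(a)$ becomes generically generated on a normal finite cover $f:P\to Y$. Also, $N(-\alpha-(cp-1)a)$ is ample. Hence for every constant $b$ and large $e$,
$$(F^{e*}N)\bigl(-\alpha p^e-(w-p^e)a-b\bigr)\ \text{ is ample}.\tag{2}$$
Embed $\mathcal G$ in $\mathcal T=\bigotimes_i(F^{i*}N^*)^{\otimes l_i}$. By (1), the duals of $\mathcal G(t)$ and $(\mathcal T/\mathcal G)(t)$ are ample for $t\le\alpha p^e+b$ and large $e$.

There are exact sequences $0\to G\to\bigoplus\mathcal O_Y(b_1)\to\bigoplus\mathcal O_Y(b_2)$ with $b_1,b_2$ independent of $G\in\mathcal B$. This settles $H^0$. It also reduces us to proving $H^1(Y,\mathcal G(t))=0$ for $t\le\alpha p^e+b_1$.

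As $Y$ is Cohen–Macaulay of dimension $\ge2$, the sheaf $f_*\mathcal O_P/\mathcal O_Y$ has no closed associated points. Lemma 1.1 and the ampleness just noted give, for large $e$,
$$H^1(Y,\mathcal G(t))\subset H^1(P,f^*\mathcal G(t))\subset H^1(P,f^*\mathcal T(t)).$$

Keep one factor $F^{e*}N^*$ of $\mathcal T$. Remove the others one at a time using Proposition 2.2 with $V=f^*F^{i*}(N(a))$. Each step replaces a factor $F^{i*}N^*$ by copies of $\mathcal O(p^ia)$, and (2) supplies the required ampleness. Our group thus embeds in a sum of copies of
$$H^1\bigl(P,(f^*F^{e*}N^*)(t+(w-p^e)a)\bigr).$$
This is zero for large $e$ by (2) and Theorem 2.1. ∎

Thus if $G$ is a bundle on $\hat X$ with $G|_Y\in\mathcal B$, sections of $G(t)$, or of a torsor under it, extend uniquely from $Y^{[p^e]}$ to $\hat X$. The same holds for extension to any larger subscheme in our chain.

## 3. Algebraization along moving subvarieties

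In this section we pass from $\hat X$ to $X$. The first proof combines Hartshorne's growth estimate (see [Ha, Chapter V]) with the connectedness criterion of Bădescu and Schneider [BS]. In homogeneous spaces, moving $Y$ in order to algebraize goes back to Chow [Ch] and Faltings [Fa].

**Proposition 3.1.** *Assume that $Y$ is movable and $m\ge c$. Then the ratio of two non-zero sections of a line bundle on $\hat X$ lies in $k(X)$. If moreover $Y$ meets every divisor, then $\operatorname{Hom}(A,V)=\operatorname{Hom}(\hat A,\hat V)$ for every coherent sheaf $A$ and every bundle $V$ on $X$.*

*Proof.* For a line bundle $L$ on $\hat X$ we have
$$h^0(L^t)\le\sum_nh^0(Y,S^nN^*\otimes L^t).$$
By (1), only terms with $n=O(t)$ contribute. Embeddings $N^*\subset\mathcal O_Y(b)^{\oplus c}$ and $L|_Y\subset\mathcal O_Y(b)$ then give $h^0(L^t)=O(t^d)$. Applying this to a very ample twist of $L$ shows that any ratio $\phi$ of sections of $L$ is algebraic over $k(X)$.

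Let $X'$ be the normalization of $X$ in $k(X)(\phi)$. The affine coordinate rings of $\hat X$ are regular domains, so we get an $X$-morphism $\hat X\to X'$. At a closed point $y\in Y$ with image $y'$ it gives a surjection $\hat{\mathcal O}_{X',y'}\to\hat{\mathcal O}_{X,y}$ of $d$-dimensional domains, hence an isomorphism. So $X'\to X$ is étale along the image $Y'$ of $Y$, and $Y'$ is a connected component of the preimage of $Y$.

Take $\mathcal Y$ as in the definition of movability. We may assume that $S$ is projective. Let $W$ be a component of $\mathcal Y\times_XX'$ through a point of $\mathcal Y_0\times_XY'$. It maps onto $X'$ and onto $S$. Let $W\to T\to S$ be the Stein factorization. The fibre of $W\to T$ through the chosen point is connected, so it maps into $Y'$.

By Lemma 1.2, every connected component of the preimage of $Y$ in $W$ meets this fibre. Hence $Y'$ is the whole preimage of $Y$ in $X'$. So $X'\to X$ has degree one and $\phi\in k(X)$.

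In particular, for large $t$ every section of $\mathcal O_{\hat X}(t)$ is rational. It is regular along $Y$ by faithful flatness of completion. If $Y$ meets every divisor, it is regular everywhere. The last assertion follows from presentations of $A$ and $V^*$ by sums of negative line bundles. ∎

**Proposition 3.2.** *Assume that $Y$ is free and $m>c$. For every rank $r$ bundle $E$ on $\hat X$ there is an injective map $\mathcal O_{\hat X}(-t)^{\oplus r}\to E$ for some $t$.*

*Proof.* Take $\mathcal Y\to S$ as in the definition of freeness. After shrinking $S$, it is regularly embedded in $X\times S$ and its normal bundle $\mathcal N$ is ample on the fibres. Let $\mathcal Y^{(n)}$ be defined by the $n$-th power of its ideal.

Put $R=\hat{\mathcal O}_{S,0}$, with maximal ideal $\mathfrak m$ and fraction field $K$. Modulo any power of $\mathfrak m$, the scheme $\mathcal Y^{(n)}_R$ maps to $\hat X$. By Grothendieck's existence theorem, $E$ induces compatible bundles $\mathcal E_n$ on the $\mathcal Y^{(n)}_R$. We first construct sections along the generic member $\mathcal Y_K$, by intersecting it with the other members.

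Let $\bar S$ be a projective compactification of $S$. Let $W$ be the normalization of the closure of $\mathcal Y$ in $X\times\bar S$, with projections $g:W\to X$ and $h:W\to\bar S$. Put
$$Z_n=W\times_X\mathcal Y^{(n)}_K\subset W_K,\qquad Z=Z_1.$$
By freeness, $W\times_X\mathcal Y$ is normal, flat over $W$, and regularly embedded in $W\times S$ with normal bundle induced by $\mathcal N$. By Lemma 1.2 each of its components dominates $\bar S\times S$. So $Z$ satisfies Serre's condition $S_2$, and each of its components dominates both $X$ and $\bar S_K$. Its fibre over the generic point $\eta$ of $\bar S_K$ has pure dimension $m-c>0$.

*Step 1. There is $t$ such that $\mathcal E_n(t)$ is globally generated on $(Z_n)_\eta$ for all $n$.*

Let $R'=\hat{\mathcal O}_{S\times S,(0,0)}$. Over $R'$ consider $\mathcal Y$ pulled back by the first projection and $\mathcal Y^{(n)}$ pulled back by the second. On the first, $E$ induces an algebraic bundle $\mathcal E'$. Choose $t$ with $\mathcal E'(t)$ globally generated. On the intersection of the two families, $\mathcal E'$ and $\mathcal E_n$ have the same completion along the closed fibre, so they are isomorphic. The generic fibre of this intersection is obtained from $(Z_n)_\eta$ by a field extension. This proves the claim.

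*Step 2. The poles of these sections are bounded independently of $n$.*

Put $G_n=S^n\mathcal N^*\otimes\mathcal E_1(t)$. By Lemma 1.1 we can choose an ample line bundle $\Lambda$ on $\bar S$ and $\Delta\in|\Lambda_K|$ with the following property: $Z$ is flat over $U=\bar S_K\setminus\Delta$, and $H^0(Z_s,G_n)=0$ for all $s\in U$ and $n\ge n_0$. By (BC), $H^1(Z_U,G_n)$ is torsion free over $\mathcal O(U)$.

The Cartier divisor $Z_\Delta\subset Z$ has no embedded points, and its components have dimension greater than $\dim\Delta$. After increasing $n_0$, Lemma 1.1 gives $H^0(Z_\Delta,G_n\otimes\Lambda^u)=0$ for all $u$. Therefore, for $n\ge n_0$ and all $u$,
$$H^1(Z,G_n\otimes\Lambda^u)\subset H^1(Z_U,G_n)\subset H^1(Z_\eta,G_n).\tag{3}$$

The restriction maps between the finite dimensional spaces $H^0((Z_n)_\eta,\mathcal E_n(t))$ are injective for $n\ge n_0$. So they are bijective for $n\ge n_1$, for some $n_1\ge n_0$. For large $u$, sections of $\mathcal E_{n_1}(t)\otimes\Lambda^u$ on $Z_{n_1}$ span the space with $n=n_1$. By (3), all successive obstructions to lifting them vanish. So they extend to the formal completion of $W_K$ along $Z$, and they generate at the generic points of $Z$.

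*Step 3. Sections along $\mathcal Y_K$.*

Put $\mathcal A=g_*h^*\Lambda^u$. By the theorem on formal functions, we have constructed formal sections of $\mathcal E(t)\otimes\mathcal A$ along $\mathcal Y_K$. Choose a map $\mathcal A\to\bigoplus\mathcal O_X(t')$ which is generically an isomorphism. Taking components gives formal sections of $\mathcal E(t+t')$.

Let $z$ be a generic point of $Z$ and $y\in\mathcal Y_K$ its image. Then $y$ lies over the generic point of $X$. A linear form on the fibre of $\mathcal E$ at $y$ which kills the new sections would kill the old ones at $z$. So the new sections generate at $y$. Rename $t+t'$ as $t$, and pick $r$ sections with non-zero determinant.

*Step 4. Return to $Y$.*

For large $n$ we have $H^0(\mathcal Y_0,G_n)=0$ by Lemma 1.1, so $H^1(\mathcal Y_R,G_n)$ is torsion free. Clear the denominators of our sections on one sufficiently thick $\mathcal Y_R^{(n)}$. All further obstructions to lifting over $R$ are torsion, hence zero. We obtain $r$ elements with non-zero determinant in
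$$\varprojlim_nH^0(\mathcal Y_R^{(n)},\mathcal E_n(t))=\varprojlim_jH^0(\hat X,E(t))\otimes_kR/\mathfrak m^j.$$
By multilinearity, some $r$ sections of $E(t)$ have non-zero determinant. ∎

This algebraizes $E$ only generically. Frobenius removes the remaining defect. For a related criterion of numerical flatness see [La2].

**Proposition 3.3.** *Assume that $Y$ is movable, meets every divisor, and $m\ge c$. Let $E$ be a rank $r$ bundle on $\hat X$. Suppose that for a fixed $t$ and infinitely many $n$, including $n=0$, there are injective maps*
$$\mathcal O_{\hat X}(-t)^{\oplus r}\xrightarrow{u_n}F^{n*}E\xrightarrow{v_n}\mathcal O_{\hat X}(t)^{\oplus r}.$$
*Then $E$ is the completion of a numerically flat bundle on $X$.*

*Proof.* Cover $Y$ by finitely many affine open subsets of $X$. Let $R_i$ be their $I$-adically completed rings, with maps $j_i:\operatorname{Spec}R_i\to X$. Let $C_i$ be the $R_i$-module given by $\operatorname{coker}v_0$, and put
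$$A=\ker\Bigl(\mathcal O_X(t)^{\oplus r}\to\bigoplus j_{i*}C_i\Bigr).$$
Then $A$ is coherent and $\hat A\subset E$. As $F$ is finite and flat, this construction commutes with $F^*$.

By Proposition 3.1, $u_n$ and $v_n$ induce algebraic maps $\mathcal O_X(-t)^{\oplus r}\to F^{n*}A\to\mathcal O_X(t)^{\oplus r}$. The determinant $\delta_n$ of $v_nu_n$ is a non-zero section of the fixed bundle $\mathcal O_X(2rt)$. So its multiplicities at all points are at most some $b$ independent of $n$.

We have $u_n\circ\operatorname{adj}(v_nu_n)\circ v_n=\delta_n\cdot\mathrm{id}$ on both $F^{n*}E$ and $F^{n*}A$. Hence $\delta_n$ kills $F^{n*}(E/\hat A)$ and $F^{n*}\mathcal Ext^i(A,\mathcal O_X)$ for $i>0$. At a point in the support of one of these sheaves, $\delta_n$ would have multiplicity at least $p^n$. So they all vanish. Thus $A$ is locally free and $\hat A=E$.

Let $\xi$ be the tautological class on $P=\mathbb P(A)$ and let $\Gamma\subset P$ be a curve. The map $u_n$ gives sections of $p^n\xi+tH$ whose base ideal contains the pull-back of $\delta_n$. One of them has generic multiplicity $j\le b$ along $\Gamma$. Its $j$-jet is a non-zero section of $S^j\Omega_P(p^n\xi+tH)|_\Gamma$. So $(p^n\xi+tH)\Gamma$ is bounded below independently of $n$, and $\xi\Gamma\ge0$.

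Hence $A$ is nef. The duals of the $v_n$ show in the same way that $A^*$ is nef. ∎

## 4. Lefschetz type theorems in higher codimension

We begin with examples which delimit the results of this section.

**Example 4.1.**

1. Let $X'\to X$ be a non-trivial étale isogeny of abelian varieties of dimension $d>2m$. A general complete intersection of dimension $m$ in $X'$ is disjoint from its translates by the kernel, so it embeds in $X$. Its image $Y$ is free with arbitrarily positive normal bundle, but the cover splits over $Y$. So surjectivity fails for $m<c$.
2. A stable bundle of rank $m$ and degree $2m+1$ on an elliptic curve embeds its projectivization $Y$ in $\mathbb P^{2m}$. This $Y$ is not simply connected, so injectivity fails for $m=c$. All other assumptions of Theorem 5.1 hold, as do those of Theorem 4.3 when $p>2m+1$.
3. For $p\ne2$ let $X$ be the Kummer resolution of $A/\pm1$, where $A$ is an abelian variety of dimension $\ge3$. Let $Y$ be a general complete intersection in $A/\pm1$. Then $X$ is simply connected and $Y$ is not. So one cannot omit the assumption that $Y$ meets every divisor.

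Call a bundle $V$ on $X$ *$Y$-negative* if $H^0(X,I^{[p]}\otimes G\otimes V)=0$ for all numerically flat $G$. This holds in either of the following cases.

* $F^*N\otimes V^*|_Y$ is ample. The leading term of a section then lies in $H^0(Y,S^nN^*\otimes G\otimes V)$ with $n\ge p$, which is zero by (1).
* $c=1$ and $pYH^{d-1}>\mu_{\max}(V)$. This follows from semistability of $G$.

**Theorem 4.2.** *If $Y$ is movable, $m\ge c$ and $\Omega_X$ is $Y$-negative, then $\pi_1^S(Y,x)\to\pi_1^S(X,x)$ is faithfully flat.*

*Proof.* Let $E$ be numerically flat on $X$. We show that every numerically flat subbundle $E'\subset E|_Y$ extends to a numerically flat subbundle of $E$. Applied to graphs of homomorphisms, this also shows that restriction is fully faithful. The theorem then follows from [DM, Proposition 2.21].

Extensions of $F_Y^{n*}E'$ to a subbundle of $F^{n*}E$ on thickenings of $Y$ are unique, because $H^0(S^jN^*\otimes G)=0$ for $j\ge1$ and numerically flat $G$. On $Y^{[p^n]}$ we have the extension $F_X^{n*}E'$.

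Take a limit family of the pairs $(F^{n*}E,F_Y^{n*}E')$. At each infinitesimal order, the obstruction to extending the subbundle vanishes at almost all $s_n$, and hence generically. So on the geometric generic fibre it extends to a formal subbundle. By Proposition 3.1 the ratios of its Plücker coordinates are rational. It is therefore the completion of a saturated algebraic subsheaf.

Spreading out gives saturated subsheaves $A_n\subset F^{n*}E$ of one and the same degree, for infinitely many $n$. They are subbundles near $Y$ and restrict to $F_Y^{n*}E'$. By uniqueness $A_{n'}=F^{(n'-n)*}A_n$ for $n'>n$, so their degree is zero.

Fix one of them, $A\subset F^{n*}E$, of rank $\rho$. Consider the non-zero map $\bigwedge^\rho F^{n*}E^*\to(\det A)^{-1}$. Its source is nef, so its target is pseudoeffective. Having degree zero, the target is numerically trivial. The map is therefore surjective. Hence $A$ is a subbundle, and it is numerically flat by [La, Proposition 5.1] applied to $A^*$.

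By uniqueness $A|_{Y^{[p^n]}}=F_X^{n*}E'$. If $n\ge1$, the canonical connection induces a linear map $A\to(F^{n*}E/A)\otimes\Omega_X$ which vanishes modulo $I^{[p^n]}$. It is zero because $\Omega_X$ is $Y$-negative. By Cartier descent [Ka, Theorem 5.1], $A=F^*A'$ for a subbundle $A'\subset F^{(n-1)*}E$. This subbundle is numerically flat and extends $F_X^{(n-1)*}E'$. After $n$ such steps we reach the required extension of $E'$. ∎

**Theorem 4.3.** *Assume that $Y$ is free, meets every divisor, and $m>c$. If* (P) *holds and $\mathcal O_X((d+1)\alpha H-K_X)$ is $Y$-negative, then $\pi_1^S(Y,x)\to\pi_1^S(X,x)$ is an isomorphism.*

*Proof.* Since $N(-\alpha)$ is ample, the leading term argument gives
$$H^0(X,I^n\otimes G(t))=0\quad\text{for } n\ge1,\ t\le n\alpha\tag{4}$$
for every numerically flat $G$. As $\Omega_X\subset\bigoplus\mathcal O(\alpha)$, Theorem 4.2 applies. It remains to extend a numerically flat bundle $E'$ of rank $r$ from $Y$ to $X$. We need two lemmas, neither of which uses the $Y$-negativity assumption.

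**Lemma 4.4.** *For some $n$, the bundle $F_X^{n*}E'$ on $Y^{[p^n]}$ extends to a numerically flat bundle on $X$.*

*Proof.* Choose a family $\mathcal F$ of bundles on $Y$, of finite type, containing all $F_Y^{n*}E'$. Let $e_0$ be given by Theorem 2.3 for their endomorphism bundles, and put $q_0=p^{e_0}$. If a bundle on $Y^{[q_0]}$ restricts to a member of $\mathcal F$, then any two extensions of it to a larger subscheme in our chain, or to $\hat X$, are isomorphic.

The bundles $F_X^{n*}E'|_{Y^{[q_0]}}$ with $n\ge e_0$ are pull-backs of members of $\mathcal F$ by $F_X^{e_0}$, so they are bounded. Let $\mathcal E$ be a limit family over $T$. After shrinking $T$, all $\mathcal E_s|_Y$ belong to $\mathcal F$, since this condition is constructible.

We extend $\mathcal E$ layer by layer. The obstruction at a layer $\mathcal G$ lies in $H^2(Y\times T,\mathcal G\otimes\mathcal End\,\mathcal E)$. For large $n$, the bundle already constructed at $s_n$ is a restriction of $F_X^{n*}E'$, by uniqueness. So the obstruction vanishes at almost all $s_n$. It is zero by (BC). Hence $\mathcal E$ extends to all orders.

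Apply Proposition 3.2 to the geometric generic fibre and its dual. We get maps $\mathcal O(-t)^{\oplus r}\to\mathcal E\to\mathcal O(t)^{\oplus r}$ on that fibre whose composite has non-zero determinant. Choose $q$ so large that this determinant is non-zero on $Y^{[q]}$, and that sections of all $\mathcal E_s(t)$ and $\mathcal E_s^*(t)$ extend from $Y^{[q]}$ to $\hat X$. The latter is possible by Theorem 2.3. The maps on $Y^{[q]}$ spread out to almost all $s_n$, and then extend to $\hat X$.

Fix such an $n$. For $n'>n$ uniqueness gives $\mathcal E_{s_{n'}}\simeq F^{(n'-n)*}\mathcal E_{s_n}$. So Proposition 3.3 applies to $\mathcal E_{s_n}$. Its restriction to $Y^{[p^n]}$ is $F_X^{n*}E'$, again by uniqueness. ∎

**Lemma 4.5.** *If $G$ is numerically flat on $X$ and $q\ge p$ is a power of $p$, then $H^1(X,I^{[q]}\otimes G(\alpha))=0$.*

*Proof.* Put $\mathcal H_j=I^{[qp^j]}\otimes V_j$, where $V_j=(F^{j*}G)(p^j\alpha)$. Then $\mathcal H_{j+1}=F^*\mathcal H_j$. By (4), $H^0(\mathcal H_j\otimes\Omega_X)=0$. Szpiro's argument [La, Lemma 9.2] shows that $H^1(\mathcal H_j)\to H^1(\mathcal H_{j+1})$ is injective. So it suffices to treat large $j$.

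A class in $H^1(\mathcal H_j)$ is an extension of $\mathcal O_X$ by $V_j$ together with a splitting over $Y^{[qp^j]}$. For large $j$ the splitting extends to $\hat X$ by Theorem 2.3, and then to $X$ by Proposition 3.1. So the class is zero. ∎

Let $E$ be the extension from Lemma 4.4, with $n$ minimal. Suppose that $q=p^n\ge p$, and put $G=\mathcal End\,E$. The $\mathcal O_X$-module $E/I^{[q]}E=F_X^{n*}E'$ has its canonical connection $\nabla'$. The obstruction to lifting $\nabla'$ to $E$ lies in $H^1(X,I^{[q]}\otimes G\otimes\Omega_X)$.

Take an exact sequence of bundles
$$0\to\Omega_X\to\bigoplus\mathcal O_X(\alpha)\to Q\to0.$$
The bundle $Q(-\alpha)$ is globally generated, so it embeds in a sum of copies of its determinant $\mathcal O(d\alpha H-K_X)$. Thus $Q$ is $Y$-negative. Together with Lemma 4.5 this shows that the obstruction group is zero. Let $\nabla$ be a lift of $\nabla'$.

The curvature and the $p$-curvature of $\nabla$ vanish modulo $I^{[q]}$. They are therefore sections of $I^{[q]}\otimes G\otimes\Omega_X^2$ and $I^{[q]}\otimes G\otimes F^*\Omega_X$. Since $\Omega_X^2\subset\bigoplus\mathcal O(2\alpha)$ and $F^*\Omega_X\subset\bigoplus\mathcal O(p\alpha)$, both are zero by (4).

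Cartier descent gives $E=F^*E_1$, with $E_1$ numerically flat. The horizontal isomorphism $E/I^{[q]}E\simeq F_X^{n*}E'$ descends to $E_1|_{Y^{[q/p]}}\simeq F_X^{(n-1)*}E'$. This contradicts minimality, so $n=0$. ∎

**Corollary 4.6.** *Theorems 4.2 and 4.3 also hold for Nori's and for the étale fundamental group scheme.*

*Proof.* These are the maximal profinite and pro-étale quotients of $\pi_1^S$ (see [La, Lemma 6.3]). ∎

**Remark 4.7.** An integral ample divisor $D$ is free and meets every divisor. It satisfies (P) if $D-\alpha H$ is ample. The negativity assumptions of the two theorems hold if, respectively,
$$pDH^{d-1}>\mu_{\max}(\Omega_X),\qquad pDH^{d-1}>(d+1)\alpha H^d-K_XH^{d-1}.$$
So [La, Theorems 10.2 and 10.4] are special cases.

**Remark 4.8.** The assumption that $Y$ moves enters only through Propositions 3.1 and 3.2. We do not know whether their conclusions follow in characteristic $p$ from ampleness of $N$ and the dimension bounds alone. If they do, the assumption can be removed from both theorems.

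## 5. Lefschetz type theorems in homogeneous spaces

In this section we extend [La, Corollary 10.8], on smooth ample divisors in flag varieties, to higher codimension.

**Theorem 5.1.** *Let $X=A\times G/P$, where $A$ is an abelian variety, $G$ is semisimple and $P$ is a reduced parabolic subgroup. Either factor may be a point. Let $Y\subset X$ be a normal local complete intersection with ample normal bundle. Then $\pi_1^S(Y,x)\to\pi_1^S(X,x)$ is faithfully flat if $2\dim Y\ge\dim X$, and an isomorphism if $2\dim Y>\dim X$.*

*Proof.* We take $\alpha=0$. By Example 1.4, $Y$ is free and satisfies (P). The first assertion follows from Theorem 4.2.

Every divisor has a translate meeting $Y$. By the positivity theorem it then has positive degree on $Y$, so it meets $Y$ itself. Thus the proof of Theorem 4.3 applies once we lift the connection $\nabla'$ to $E$.

A connection on $X$ is a pair of partial connections along the two factors. The one along $A$ lifts by Lemma 4.5, since $\Omega_A$ is trivial.

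Numerically flat bundles on $G/P$ are trivial [MN, Theorem 1]. So $E$ is pulled back from $A$ and has a trivial partial connection along $G/P$. Let $\theta$ be its difference with the corresponding part of $\nabla'$. We show that $\theta=0$.

Take $G$ adjoint, with Lie algebra $\mathfrak g$, so that $\Omega_{G/P}\subset\mathfrak g^*\otimes\mathcal O$. By (4) and Lemma 4.5,
$$\theta\in H^0(Y^{[q]},\mathcal End\,E)\otimes\mathfrak g^*=\operatorname{End}(E)\otimes\mathfrak g^*.$$
A basis of $\operatorname{End}(E)$ is linearly independent at every point. So each coefficient $\lambda\in\mathfrak g^*$ of $\theta$ lies in $\Omega_{G/P}$ over $Y^{[q]}$.

This scheme contains the first infinitesimal neighbourhood of a point of $X$. If $\mathfrak p\subset\mathfrak g$ is the Lie algebra of its stabilizer, then $\lambda$ kills $\mathfrak p+[\mathfrak g,\mathfrak p]$. This space is all of $\mathfrak g$, because $\mathfrak p$ contains the Lie algebra of a maximal torus and the roots of an adjoint group have non-zero differentials. So $\theta=0$. ∎

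In projective space no assumption on the normal sheaf is needed.

**Theorem 5.2.** *If $Y\subset\mathbb P^n$ is a normal subvariety with $2\dim Y>n$, then $\pi_1^S(Y,x)=0$.*

*Proof.* Let $E$ be numerically flat. We first show that some Frobenius pull-back of $E$ is trivial. We use Bădescu's theorem [Bă]: if a complete variety maps to $\mathbb P^n\times\mathbb P^n$ with image of dimension $>n$, then every formal rational function along the preimage of the diagonal is rational.

On the Frobenius thickening $\Delta^{[p^e]}$ of the diagonal of $Y\times Y$ there is an isomorphism $p_1^*F^{e*}E\simeq p_2^*F^{e*}E$ extending the identity. Let $\mathcal E$ be the geometric generic fibre of a limit family of the $F^{e*}E$. Then the identity extends to an isomorphism $p_1^*\mathcal E\simeq p_2^*\mathcal E$ on every infinitesimal neighbourhood of $\Delta$. These extensions form finite dimensional affine spaces, so they can be chosen compatibly.

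By Bădescu's theorem, the resulting formal isomorphism is defined on an open neighbourhood of $\Delta$. Every divisor of $Y\times Y$ has dimension $\ge n$, so it meets $\Delta$. By normality the isomorphism extends to $Y\times Y$. Hence $\mathcal E$ is trivial, and so is some $F^{e*}E$.

It remains to show that $E$ is trivial when $F^*E$ is. In a global basis, the canonical connection on $F^*E$ is given by a matrix of global Kähler $1$-forms. We claim that every such form $\omega$ vanishes on $Y_{\rm reg}$. The argument is the tangent map method used over $\mathbb C$ in [Sc] and [BO].

The sheaf of principal parts $\mathcal P^1(\mathcal O_Y(1))$ is a quotient of $\mathcal O_Y^{n+1}$ and contains $\Omega_Y(1)$. So $\omega$ gives a section of $\mathcal O(-1,1)$ on its projectivization, which is closed in $Y\times\mathbb P^n$. The component over $Y_{\rm reg}$ has dimension $2\dim Y>n$. It is therefore covered by curves contracted in $\mathbb P^n$, on which $\mathcal O(-1,1)$ has negative degree. This proves the claim.

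By Cartier descent $E$ is trivial on $Y_{\rm reg}$, and by normality on $Y$. ∎

Unlike in the theorem of Fulton and Hansen, normality cannot be omitted. For $p\ne2$ let $Y\subset\mathbb P^5$ be the cone over a smooth projection of the Veronese surface to $\mathbb P^4$. This threefold is non-normal exactly at its vertex. So $H^1(Y,\mathcal O_Y)\ne0$, and $\pi_1^S(Y,x)\ne0$.
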